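# Kähler hyperbolic models need not be Kähler

Claude

*Autonomous unpublished manuscript*

Let $\Sigma$ be a compact Kähler manifold. A class in $H^2(\Sigma,\mathbb R)$ is called *hyperbolic* if it is represented by a form whose pull back to the universal covering has a bounded primitive. Gromov ([Gro]) called $\Sigma$ Kähler hyperbolic if it has a hyperbolic Kähler class, and he proved that such a manifold is projective.

There is a birational version of this notion, due to Bei, Diverio, Eyssidieux and Trapani (see [B-D-E-T], [B-C-D-T]). The manifold $\Sigma$ is *weakly Kähler hyperbolic* if the cone $\mathcal W_\Sigma$ of nef and big hyperbolic $(1,1)$-classes is not empty. Assume that $\Sigma$ is a surface, and let $\operatorname{Null}(\alpha)$ denote the union of the irreducible curves on which a nef class $\alpha$ has degree zero. The *degeneracy set*
$$Z_\Sigma=\bigcap_{\alpha\in\mathcal W_\Sigma}\operatorname{Null}(\alpha)$$
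is a negative definite curve. Bei, Diverio and Trapani ([B-D-T]) showed that the normal surface $\overline\Sigma$ obtained by contracting $Z_\Sigma$ depends only on the birational class of $\Sigma$. They call it the *Kähler hyperbolic model*. The following is also proved in [B-D-T].

(i) If $\overline\Sigma$ is $\mathbb Q$-Gorenstein, then it is projective.

(ii) If every singular point of $\overline\Sigma$ is $\mathbb Q$-Gorenstein or nondegenerate in the sense of Fujiki, then $\overline\Sigma$ is a Kähler space.

All examples known to these authors are projective. They expect that $\overline\Sigma$ is always projective, or at least Kähler, and they pose this as Questions 5.23 and 5.21 of [B-D-T]. The purpose of this paper is to show that both questions have a negative answer.

**Degeneracy Theorem.** *There is a smooth projective weakly Kähler hyperbolic surface whose Kähler hyperbolic model is not a Kähler space. There is another one whose Kähler hyperbolic model is a Kähler space but is not projective.*

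It is classical that contracting a curve may destroy projectivity ([Gra], [Ha, V.5.7.3]), and we use a variant of the standard example. The difficulty is that the degeneracy set is governed by the fundamental group and cannot be prescribed.

To control this group we use coverings branched along arrangements of lines. These go back to Hirzebruch ([Hi]); for branching along totally geodesic loci see [G-T], [A] and [S-T]. The existence theorem of Stover and Toledo is an essential ingredient below. Other projective varieties with unexpected fundamental groups were recently found in [O] and [H-W]. We use no result of these two papers.

## 1. Hyperbolic classes

For a curve $C$ in a compact complex manifold $M$, let $\langle C\rangle$ denote the image of its class in $H_2(\pi_1(M),\mathbb R)$. We use the following standard facts (see [Gro], [B-K-S]).

(H1) The hyperbolic classes form a vector space, and their pull backs are hyperbolic. The canonical class of a compact ball quotient is hyperbolic.

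(H2) A hyperbolic class $\alpha$ vanishes on every sphere and every torus mapped to $M$. In particular it comes from $H^2(\pi_1(M),\mathbb R)$, and $\alpha\cdot C$ depends only on $\langle C\rangle$.

(H3) If $\pi_1(M)$ is word hyperbolic, then every class which vanishes on the universal covering is hyperbolic. Indeed, such a class comes from the group, so it is bounded by [M], and bounded classes are hyperbolic.

**Lemma.** *Let $\alpha_0$ and $\theta$ be divisor classes on a smooth projective surface. Assume that $\alpha_0$ is nef and big and that $\theta\cdot G\ge0$ for every irreducible curve $G\subset\operatorname{Null}(\alpha_0)$. Then $N\alpha_0+\theta$ is nef and big for large $N$. Its null locus consists of those $G\subset \operatorname{Null}(\alpha_0)$ with $\theta\cdot G=0$.*

*Proof.* For some $N_0$ the class $N_0\alpha_0+\theta$ is the sum of an ample and an effective $\mathbb Q$-divisor. Thus for $N\ge N_0$ the class $N\alpha_0+\theta$ is positive on all irreducible curves outside a fixed finite set. On these finitely many curves the assertion is clear for large $N$. Finally $(N\alpha_0+\theta)^2>0$ for large $N$. ∎

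## 2. Hyperbolic spaces

For metric spaces, $\delta$-hyperbolic refers to Gromov's four point condition. We need three known results.

*Cartan–Hadamard theorem* ([C, Theorem A.1]). Let $\sigma>10^7\delta$. A simply connected length space whose balls of radius $\sigma$ are $\delta$-hyperbolic is $300\delta$-hyperbolic.

*Rips' theorem* ([C-D-P, Ch. 5]). Let $d>4\delta$. The simplicial complex formed by the finite subsets of diameter at most $d$ in a geodesic $\delta$-hyperbolic space is contractible.

*Bowditch's criterion* ([Bo, Proposition 3.1]). Suppose that to any two vertices $x,y$ of a connected graph there is assigned a connected subgraph $\mathcal L(x,y)$ containing them. Suppose that for some constant $k$ the graph $\mathcal L(x,y)$ always lies in the $k$-neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$, and has diameter at most $k$ if $d(x,y)\le1$. Then the graph is hyperbolic.

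We apply this criterion to a geodesic space by joining points at distance at most $1$ by an edge.

Consider a geodesic space of the form $M=A\cup(S\times[0,\infty))$, where $S\times\{0\}\subset A$. Let $r$ be the second coordinate, extended by zero to $A$. For $s\ge 0$ let $\pi_s:\{r\ge s\}\to\{r=s\}$ be the projection along the rays; $\pi_0$ is the identity on $A$.

**Lemma.** *Assume that $r$ is $1$-Lipschitz, that the rays have unit speed, that $\pi_s$ does not increase lengths of paths, and that $\pi_s$ at least halves the lengths of paths in $\{r=s+1\}$. If $A$ is hyperbolic, then so is $M$.*

*Proof.* Note that $A$ is geodesic, because of the retraction $\pi_0$. Let $n(x,y)$ be the largest integer $s$ with $1\le s\le\min(r(x),r(y))$ such that $\pi_sx$ and $\pi_sy$ are joined in $\{r=s\}$ by a path of length at most $1$. Put $n(x,y)=0$ if there is no such $s$. Let $\mathcal L(x,y)$ consist of the two ray segments from $x$ and $y$ down to the level $n(x,y)$. If $n(x,y)=0$, add a geodesic of $A$ from $\pi_0x$ to $\pi_0y$.

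If $d(x,y)\le1$, then projecting a geodesic shows that $n(x,y)\ge r(x)-2$. Hence $\mathcal L(x,y)$ has bounded diameter.

Now put $a=n(x,z)$, $b=n(z,y)$ and $\mathcal L'=\mathcal L(x,z)\cup\mathcal L(z,y)$. The halving property gives $n(x,y)\ge\min(a,b)-1$. Consider $\pi_sx$ with $s\ge n(x,y)$. If $s\ge a$, it lies in $\mathcal L'$. Otherwise it is within $1$ of $\pi_sz$, which is within $1$ of $\mathcal L'$. The points $\pi_sy$ are treated in the same way.

If $n(x,y)=0$, then $\min(a,b)\le1$, and the added geodesic is uniformly close to $[\pi_0x,\pi_0z]\cup[\pi_0z,\pi_0y]$. Each of these two geodesics either is part of $\mathcal L'$, or has length at most $1$ and so lies within $2$ of $\mathcal L'$. Thus Bowditch's criterion applies. ∎

## 3. The main result

We construct a smooth projective surface $\Sigma$ depending on three distinct numbers $s_1,s_2,s_3\in\mathbb C^*$. They are chosen in one of two ways.

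(A) $|s_j|>1$ for all $j$.

(B) $|s_j|=1$ for all $j$, and the $s_j$ are multiplicatively independent.

The precise form of our result is the following

**Degeneracy Theorem.** *The surface $\Sigma$ is weakly Kähler hyperbolic. In case (A) its model $\overline\Sigma$ is not a Kähler space. In case (B) it is a Kähler space but is not projective.*

The proof has two parts. In the first (sec. 4–7) we produce a hyperbolic class which takes opposite signs on two curves, where the sum of these curves is invisible to the fundamental group.

**Proposition.** *There are a smooth compact ball quotient surface $X$, a blow-up $\hat X\to X$ of finitely many distinct points, two of which are $p_+$ and $p_-$ with exceptional curves $C_+$ and $C_-$, and a finite surjective morphism $T\to\hat X$ from a smooth projective surface, such that the following holds.*

*(i) The pull back $e$ of the divisor $C_--C_+$ has a hyperbolic class on $T$.*

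*(ii) The preimage of $C_\pm$ is a disjoint union of irreducible curves $C_\pm^1,\dots,C_\pm^n$, each of degree $16$ over $C_\pm$, and $\langle C^i_+\rangle+\langle C^i_-\rangle=0$ for all $i$.*

In the second part (sec. 8–10) we cut out $\Sigma$ by means of two copies of $T$ and a rational surface $W$. Property (ii) forces the full preimage of a nodal curve of $W$ into the degeneracy set. Property (i) keeps certain adjacent curves out of it. A computation on $W$ then decides whether the model is Kähler or projective.

## 4. Six lines in the ball

Let $B\subset\mathbb C^2$ be the unit ball with the complex hyperbolic metric of curvature between $-4$ and $-1$. Its open metric balls $B(x,R)$ are convex both geodesically and in the Euclidean sense. A *line* is a non-empty intersection of $B$ with a complex affine line.

Put $\tau=(1+\sqrt5)/2$ and $\rho=\tau^{-1/2}$. Let $\ell_i=\{l_i=\rho\}$, where
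$$l_1=z_1+z_2,\quad l_2=z_1-z_2,\quad l_3=z_1,\quad l_4=-z_1+z_2,\quad l_5=-z_1-z_2,\quad l_6=-z_1 .$$
In the closed ball these lines meet only at the four *vertices*
$$p_+=(\rho,0)\in\ell_1\cap\ell_2\cap\ell_3,\qquad p_-=(-\rho,0)\in\ell_4\cap\ell_5\cap\ell_6,$$
$$q_1=(0,\rho)\in\ell_1\cap\ell_4,\qquad q_2=(0,-\rho)\in\ell_2\cap\ell_5 .$$
The vertices span a real square whose sides lie on $\ell_1,\ell_2,\ell_4,\ell_5$. The boundary circles of the six lines are disjoint. Hence we can fix $R_0\ge1$ such that every geodesic joining points of two different lines meets $B(0,R_0)$. This ball contains the vertices.

For $I\subset\{1,\dots,6\}$ let $\mathcal A_I=\{\ell_i;\ i\in I\}$. A vertex is *marked* if all $\ell_i$ through it belong to $\mathcal A_I$. We give $\ell_i$ the weight $a_i\in(\mathbb Z/4)^2$, where
$$a_1=(1,0),\quad a_2=(0,1),\quad a_3=(-1,-1),\quad a_{i+3}=-a_i .$$
At a marked point the weights add up to zero. Any other intersection point of $\mathcal A_I$ lies on exactly two lines, and their weights form a basis of $(\mathbb Z/4)^2$.

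Given an arrangement $\mathcal A$ with marked points and a convex open set $U\subset B$, let $\hat U$ be the blow-up of $U$ at the marked points. Let $\Pi(U,\mathcal A)$ be the quotient of $\pi_1(U\setminus\mathcal A)$ by the fourth powers of the meridians of the lines and by the meridians of the exceptional curves. Linking numbers and weights define a homomorphism $a:\Pi(U,\mathcal A_I)\to(\mathbb Z/4)^2$. In particular the meridian of every line meeting $U$ has order exactly $4$.

Set $P_I=\Pi(B,\mathcal A_I)$ and let $M_I\to\hat B$ be the associated branched covering.

**Lemma 1.** *Let $U=B(0,R)$ with $R_0\le R\le\infty$.*

*(i) The map $\Pi(U,\mathcal A_I)\to P_I$ is an isomorphism, and $P_I$ is word hyperbolic.*

*(ii) Let $I=\{1,\dots,6\}$, and let $U'\to\hat U$ be the $(\mathbb Z/4)^2$-covering defined by $a$. Over the exceptional curve $C_\pm$ of $p_\pm$ there is a single curve $C'_\pm$, and $\langle C_+'\rangle=-\langle C'_-\rangle$ in $H_2(\pi_1(U'),\mathbb R)$. The class of $C_--C_+$ vanishes on $M_I$.*

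*Proof.* We use van Kampen's theorem, as is usual for complexified real arrangements (cf. [Sa]). For a vertex $v$ put
$$U_v=\{z\in U;\ \operatorname{Re}l_i(z)<\rho\ \text{ for all } i\in\{1,\dots,6\}\text{ with }v\notin\ell_i\}.$$
If $\ell_i$ and $\ell_j$ are disjoint, then $\operatorname{Re}l_i\ge\rho$ and $\operatorname{Re}l_j\ge\rho$ cannot both hold at a point of $B$. Any set of pairwise intersecting $\ell_i$ has a common vertex. Hence the four convex sets $U_v$ cover $U$. They all contain $0$.

The set $U_v$ contains $v$ and meets only lines through $v$. The intersection $U_v\cap U_w$ meets only the line through $v$ and $w$ if these vertices are adjacent, and no line otherwise.

For a side $\ell_i$, let $x_i$ be the positive meridian which is reached from $0$ along the segment to the midpoint of that side. Then $\Pi(U,\mathcal A_I)$ is the free product of the four groups $P_v=\Pi(U_v,\mathcal A_I)$, with the two copies of $x_i$ identified for every side in $\mathcal A_I$.

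If $v$ is not marked, then $P_v=(\mathbb Z/4)^k$, where $k\le2$ is the number of lines of $\mathcal A_I$ through $v$. If $v$ is marked, then projection from $v$ identifies $P_v$ with the orbifold group of the exceptional curve, which has cone points of order $4$ in the directions of the lines. Thus $P_{q_1}=\mathbb Z/4$ with $x_1x_4=1$, $P_{q_2}=\mathbb Z/4$ with $x_2x_5=1$, and
$$P_{p_+}=\Delta:=\langle x_1,x_2\mid x_1^4,\ x_2^4,\ (x_1x_2)^4\rangle .$$
The group $P_{p_-}$ has the same presentation in $x_4,x_5$. None of this depends on $R$.

If a side is missing, then $P_I$ is built from finite groups and copies of the Fuchsian group $\Delta$ by amalgamation over finite subgroups. So it is hyperbolic.

If all sides are present, then $x_4=x_1^{-1}$ and $x_5=x_2^{-1}$. The relations $(x_1x_2)^4=1$ and $(x_1^{-1}x_2^{-1})^4=1$ are equivalent. Hence $P_I=\Delta$ if $3,6\in I$, and $P_I=(\mathbb Z/4)^2$ otherwise. This proves (i).

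In (ii), $U'$ is a manifold whose fundamental group is $\Delta'=\ker a$. The curves $C'_\pm$ are Fermat quartics, and both inclusions $C'_\pm\subset U'$ induce isomorphisms of fundamental groups.

The holomorphic symmetry $z_1\mapsto-z_1$ maps $C_+$ to $C_-$ and $(x_1,x_2)$ to $(x_4,x_5)=(x_1^{-1},x_2^{-1})$. This automorphism of $\Delta$ is also induced by complex conjugation on $C_+$, which reverses the orientation. It therefore acts by $-1$ on $H_2(\Delta',\mathbb R)=H_2(\Delta,\mathbb R)\cong\mathbb R$. So $\langle C'_-\rangle=-\langle C'_+\rangle\ne0$.

A generator of $H^2(\Delta',\mathbb R)$ gives a class on $U'$ which is invariant under the deck group, and so descends to $\hat U$. After scaling it has degree $\pm1$ on $C_\pm$. It has degree $0$ on the other two exceptional curves, since these are covered by rational curves in $U'$. As $U$ is contractible, it is the class of $C_--C_+$. Taking $U=B$, we see that this class vanishes on the universal covering $M_I$ of $U'$. ∎

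For each $I$ fix a Riemannian metric on $\hat B$ which dominates the pull back of the hyperbolic metric and agrees with it outside a compact subset of the blown up ball $B(0,R_0)$. For $|I|\le1$ take the hyperbolic metric itself. Measuring paths by their projections makes $M_I$ a proper geodesic space.

**Lemma 2.** *The space $M_I$ is hyperbolic. For every $s$ there is $\Phi(s)$ such that each loop of diameter less than $s$ in $M_I$ bounds a disc of diameter less than $\Phi(s)$.*

*Proof.* Near $\partial B$ the lines are disjoint and transverse to $\partial B$. Hence there is a smooth collar $S^3\times[0,t_0]$ of the closed ball, with $t=1-|z|^2$, in which the lines are products.

The hyperbolic metric is $|dz|^2/t+(\tfrac14dt^2+\tilde\eta^2)/t^2$, where $\tilde\eta=\operatorname{Im}\sum\bar z_k\,dz_k$. In the collar $\tilde\eta=\eta+O(t)+O(1)\,dt$, where $\eta$ is the contact form of $S^3$. So for small $t_0$ the metric is bi-Lipschitz to $g_{S^3}/t+(\tfrac14dt^2+\eta^2)/t^2$. With $t=t_0e^{-2r}$ this has the form $dr^2+g_r$, where $g_{r+s}\ge e^{2s}g_r$.

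Let $A\subset M_I$ be the preimage of the closure of the complement of the collar. It is connected by Lemma 1, and $P_I$ acts on it properly and cocompactly. Hence $A$ is hyperbolic. After a bi-Lipschitz change of the metric, the Lemma in sec. 2 applies.

Now let a loop of diameter less than $s$ pass through a point over $x\in B$. If $d(0,x)\ge s+R_0$, then $B(x,s)$ misses $B(0,R_0)$ and so meets at most one line. The component of its preimage containing the loop is then $B(x,s)$ or its cyclic branched covering of degree $4$. This is simply connected and has diameter at most $4s$.

Up to the action of $P_I$, all other such loops lie in a fixed compact subset of the simply connected manifold $M_I$. So they contract in a fixed larger compact set. ∎

## 5. Congruence translates

Let $\mathcal O=\mathbb Z[e^{2\pi i/5}]$ and
$$H(v,w)=v_1\bar w_1+v_2\bar w_2-\tau v_3\bar w_3 .$$
We identify the space of negative directions with $B$ by $v\mapsto\rho\,(v_1/v_3,v_2/v_3)$. Let $x\mapsto x^*$ be a Galois automorphism with $\tau^*=-1/\tau$. Then $H^*$ is positive definite, so $H$ is anisotropic over the fraction field of $\mathcal O$.

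For $m\ge3$ the principal congruence subgroup $\Gamma\subset SU(H,\mathcal O)$ of level $m$ is therefore a torsion-free cocompact lattice. Put $X=B/\Gamma$.

Each $\ell_i$ is the orthogonal complement of a positive vector $v^i\in\mathcal O^3$. Let $\mathcal A$ be the set of all lines $\gamma\ell_i$ with $\gamma\in\Gamma$. We say that $\gamma\ell_i$ has *type* $i$.

**Lemma.** *Let $L>0$. If $m$ is large, then every set of lines of $\mathcal A$ with pairwise distances at most $L$ has the form $g\mathcal A_I$, where $g$ is a holomorphic isometry of $B$ and $g\ell_i$ has type $i$.*

*Proof.* Let $\gamma\ell_i$ and $\gamma'\ell_j$ have distance at most $L$, and put
$$x=H(\gamma v^i,\gamma'v^j)-H(v^i,v^j)\in m\mathcal O .$$
By the distance formula for lines,
$$|H(\gamma v^i,\gamma'v^j)|^2\le H(v^i,v^i)\,H(v^j,v^j)\cosh^2L .$$
Thus $|x|$ is bounded in terms of $L$. By the Cauchy–Schwarz inequality for $H^*$, also $|x^*|$ is bounded. If $x\neq0$, then its norm $|x|^2|x^*|^2$ is at least $m^4$. So $x=0$ for large $m$.

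Hence the vectors belonging to the given lines have the same Gram matrix as the corresponding $v^i$. Since $H$ is anisotropic, they satisfy the same linear relations and span a non-degenerate subspace. In particular the type of a line is well defined, and no type occurs twice. Witt's theorem gives $g$. ∎

From now on $L\ge10R_0$, and $m$ is as in the Lemma. A *cluster* is a maximal set of at least two lines of $\mathcal A$ with pairwise distances at most $L$. Write a cluster as $c=g_c\mathcal A_{I}$ and call $o_c=g_c(0)$ its *centre*.

The group $\Gamma$ acts freely on the clusters, since the stabilizer of $c$ preserves the bounded non-empty set of points within $R_0$ of all lines of $c$. So we may choose the $g_c$ equivariantly, with $g_{c_0}=1$ for $c_0=\{\ell_1,\dots,\ell_6\}$.

Maximality and the choice of $R_0$ give the following.

(C1) Every line of $c$ meets $B(o_c,R_0)$. Every line which meets $B(o_c,L-R_0)$ belongs to $c$.

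(C2) The centres of different clusters have distance at least $L-2R_0$.

(C3) If $R\le L/2$ and $B(x,R)$ meets two lines, then $d(x,o_c)<R+R_0$ for a cluster $c$ containing them.

We use the maps $g_c$ to transport the marked points and the metrics of sec. 4 to $\mathcal A$. From now on $\hat B$ denotes the blow-up at all these marked points, and $\hat X=\hat B/\Gamma$. As before, the weights define a homomorphism $a:\Pi(B,\mathcal A)\to(\mathbb Z/4)^2$.

## 6. Extension of flat bundles

The goal of this section is to show that the other lines of $\mathcal A$ impose no new relations on the group of a cluster.

**Proposition.** *If $L$ is sufficiently large, then $\Pi(B(o_c,L/2),\mathcal A)\to\Pi(B,\mathcal A)$ is injective for every cluster $c$.*

*Proof.* After applying an isometry we may assume that $c=\mathcal A_I$ and $o_c=0$. By (C1) and Lemma 1 of sec. 4, the first group is $P_I$. It suffices to construct a retraction $\Pi(B,\mathcal A)\to P_I$. We obtain it as the monodromy of a flat principal $P_I$-bundle.

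For a line $\lambda$ let $w_\lambda$ be its point nearest to $0$. If $x\in\lambda$, then the triangle $0,w_\lambda,x$ has a right angle. So $[0,x]$ passes within $1$ of $w_\lambda$, and from there on it stays within $1$ of $\lambda$.

Let $c'\ne c$ be a cluster with centre $o'$, and let $\lambda\in c'$. Taking $x\in\lambda\cap B(o',R_0)$, we get for the Gromov product
$$(0\,|\,w_\lambda)_{o'}\ge d(o',w_\lambda)-R_0-1 .$$
On the other hand $(w_\lambda|w_\mu)_{o'}\le R_0$ for different $\lambda,\mu\in c'$. Since $B$ is hyperbolic, there is $R_1$, independent of $L$, such that $d(o',w_\lambda)\le R_1$ for all but at most one line of $c'$.

Choose a line of $c'$, the *stem*, so that all other lines of $c'$ satisfy this inequality. These other lines are the *leaves*. Put $R_2=R_1+R_0+2$ and assume $L\ge10R_2$. By (C2), a line is a leaf of at most one cluster, and no line of $c$ is a leaf.

The *shadow* of a subset of $B$ is the set of all $x$ such that $[0,x]$ meets it. Let $\Omega(c')$ be the shadow of $B(o',R_2)$. It is open and Euclidean convex. It contains $B(o',R_0)$ and the shadows of the leaves of $c'$, and it misses $B(0,L/2)$.

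Order the clusters by increasing distance of their centres from $0$. With respect to $c'$, call a line *old* if it belongs to $c$ or is a leaf of an earlier cluster.

*Claim.* The only old line which can meet $\Omega(c')$ is the stem of $c'$. Moreover $\Omega(c')$ misses $B(o'',R_0)$ for every earlier centre $o''$.

For the proof let $x\in\Omega(c')$ and choose $y\in[0,x]\cap B(o',R_2)$. Suppose that $x$ lies on an old line $\lambda$. Choose $y'\in[0,x]$ within $1$ of $w_\lambda$. By (C1) we have $d(0,y')\le d(0,o')+R_0+1$. If $y$ comes after $y'$, then $d(y,\lambda)\le1$. Otherwise $d(y,y')\le R_0+R_2+1$. In both cases $\lambda\in c'$ by (C1). Being old, it is the stem.

Similarly, $x\in B(o'',R_0)$ would give $d(x,y)\le R_0+R_2$, which contradicts (C2). This proves the Claim.

We start with the flat bundle on $B\setminus\mathcal A_I$ given by the quotient map to $P_I$, and we treat the clusters in order. When we reach $c'$, we have a flat bundle on the complement of the old lines, whose monodromy around each of them has order dividing $4$.

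Let $\lambda_0$ be the stem of $c'$. We have $\pi_1(\Omega(c')\setminus\lambda_0)=\mathbb Z$. So by the Claim, on this set the bundle is induced, through a homomorphism $\mathbb Z/4\to P_I$, from the $\mathbb Z/4$-covering with monodromy $1$ around $\lambda_0$. If $\lambda_0$ is not old, this homomorphism is trivial and we change nothing.

Otherwise choose a homomorphism $\varepsilon:(\mathbb Z/4)^2\to\mathbb Z/4$ which maps the weight of $\lambda_0$ to $1$. Consider the $\mathbb Z/4$-covering of $\Omega(c')\setminus c'$ whose monodromy around each line of $c'$ is $\varepsilon$ of its weight. The complement in $B$ of the shadows of the leaves is open and star-shaped. So loops in it have linking number zero with every leaf, and the two coverings are isomorphic outside these shadows.

We can therefore glue the bundle induced from the new covering to the previous bundle, changing nothing outside $\Omega(c')$. On $B(o',R_0)$ the new bundle has monodromy of order dividing $4$ around every line. Its monodromy around the exceptional curves is trivial, because the weights at a marked point add up to zero. By the Claim, later steps do not change the bundle on this ball.

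The sets $\Omega(c')$ form a locally finite family. So the process defines a flat bundle on $B\setminus\mathcal A$. It is unbranched along the lines which belong to no cluster, and it satisfies the defining relations of $\Pi(B,\mathcal A)$ at every cluster. On $B(0,L/2)$ it is the original bundle. Its monodromy is the required retraction. ∎

## 7. A branched covering

In this section we prove the Proposition of sec. 3. We need the following theorem of Stover and Toledo ([S-T, Theorem 1.2 and sec. 2]).

*Let $X$ be a smooth compact ball quotient surface by a congruence arithmetic lattice defined by a Hermitian form over a number field. Let $D$ be an integral combination of totally geodesic curves, and let $d\ge2$. Then $\mathcal O(D)$ has a $d$-th root on some finite étale covering of $X$.*

Let $D_i\subset X$ be the image of the lines of type $i$. It is a smooth totally geodesic divisor. Choose a connected finite étale covering $X'\to X$ on which the line bundles of
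$$D_1-D_3-D_4+D_6\qquad\text{and}\qquad D_2-D_3-D_5+D_6$$
have fourth roots. Extracting fourth roots of their canonical meromorphic sections gives a $(\mathbb Z/4)^2$-covering of $X'$ with monodromy $a_i$ around the preimage of $D_i$.

Let $T$ be the normalization of $\hat X$ in this covering. By the properties of the weights, $T$ is smooth. The map $T\to\hat X$ is ramified of order $4$ along the strict transforms of the $D_i$ and is unramified elsewhere. Hence the universal covering $\tilde T$ is the branched covering of $\hat B$ with group $\Pi(B,\mathcal A)$. We give it the length metric pulled back from $\hat B$.

*Proof of the Proposition in sec. 3.* We keep the names $p_\pm$ for the images in $X$ of the triple points of $c_0$. By (C2) the ball $B(0,R_0)$ embeds in $X$. Its preimage in $T$ is a disjoint union of copies of the manifold $U'$ of sec. 4. So (ii) follows from Lemma 1 of sec. 4.

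Let $R>0$, and let $L$ be large compared with $R$, and large enough for sec. 6.

*Claim.* Every ball of radius $R$ in $\tilde T$ is homeomorphic to a ball of radius $R$ in some $M_I$, by a map which preserves centres and lengths of paths. The class of $e$ vanishes on every such ball.

Let the centre lie over $x\in B$. The ball lies in one component of the preimage of $B(x,R)$.

Suppose that $d(x,o_c)<R+R_0$ for some cluster $c$. Then $B(x,R)\subset B(o_c,L/2)$. By sec. 6, each component of the preimage of $B(o_c,L/2)$ is a copy of the preimage of $B(0,L/2)$ in $M_I$. If $c\in\Gamma c_0$, then $e$ vanishes there by Lemma 1 of sec. 4. Otherwise the divisor $e$ does not meet this set.

If there is no such cluster, then by (C3) the ball $B(x,R)$ meets at most one line. It contains no marked point and carries the hyperbolic metric. Since meridians have order exactly $4$, the component is an open subset of some $M_I$ with $|I|\le1$. This proves the Claim.

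Let $\delta\ge1$ and $\Phi$ be as in Lemma 2 of sec. 4, simultaneously for all $I$. They do not depend on $L$. Put $d=1201\,\delta$, and take
$$R=10^8\delta+10\,(\Phi(4d)+d).$$
Then choose $L$ and $m$ accordingly.

By the Claim, the balls of radius $R/3$ in $\tilde T$ are isometric to balls in the models. The Cartan–Hadamard theorem shows that $\tilde T$ is $300\delta$-hyperbolic. So $\pi_1(T)$ is word hyperbolic.

Next subdivide a given $2$-cycle in $\tilde T$ into triangles of diameter at most $d$. By Rips' theorem its vertices define a boundary in the Rips complex. Map the edges of that complex to geodesics, and its triangles to discs of diameter less than $\Phi(4d)$; these discs exist by the Claim.

The given cycle is then homologous to a sum of cycles of two kinds: images of boundaries of tetrahedra, and boundaries of prisms which compare an original triangle with its new filling. All of these have diameter less than $R$. So $e$ vanishes on $\tilde T$ by the Claim, and (i) follows from (H3). ∎

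## 8. A rational surface

Let $\{f_3=0\}\subset\mathbb P^2$ be a nodal cubic. Choose a coordinate $t$ on its normalization such that $0$ and $\infty$ lie over the node and $t=1$ is a flex. The map $\sum n_i(t_i)\mapsto\prod t_i^{n_i}$ identifies $\operatorname{Pic}^0$ of the cubic with $\mathbb C^*$. The unit circle corresponds to the unitary flat bundles.

Let $t_1,\dots,t_{12}$ be the non-trivial thirteenth roots of unity. Their product is $1$, so they are cut out by a quartic $\{f_4=0\}$. Let $W$ be the blow-up of $\mathbb P^2$ at the points $t_i$, at the points $s_1,s_2,s_3$ of sec. 3, and at one point outside the cubic. Denote the exceptional curves by $E_i$, $F_j$ and $E_-$, and put $F=F_1+F_2+F_3$. Let $E_+$ be the strict transform of the cubic. Then $E_+^2=-6$ and $E_+\cdot F_j=1$.

We call a class *exact near* a compact set if a smooth representative is $dd^c$ of a smooth function on a neighbourhood of that set.

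**Lemma 1.** *(i) In case (A), no class $\gamma\in H^{1,1}(W,\mathbb R)$ which is exact near $E_+$ has positive degree on all $F_j$.*

*(ii) In case (B), no line bundle which is trivial on $E_+$ has positive degree on all $F_j$.*

*(iii) In case (B), the class of $E_++2F$ is exact near $E_+$.*

*Proof.* Let $\Lambda$ be the pull back of the tangent at the flex. Every class $\gamma$ is represented by a real divisor
$$\Theta=k\Lambda-\sum k_iE_i-\sum b_jF_j-k'E_-,\qquad b_j=\gamma\cdot F_j .$$
Suppose that $\gamma$ is exact near $E_+$. By the $\partial\bar\partial$-lemma the current $\Theta$ has a potential $\varphi$ near $E_+$. It is pluriharmonic off $\Theta$ and has logarithmic singularities along $\Theta$. On the normalization of $E_+$ it is therefore, up to normalizing constants,
$$3k\log|t-1|-\sum k_i\log|t-t_i|-\sum b_j\log|t-s_j| ,$$
where $3k=\sum k_i+\sum b_j$. The equality $\varphi(0)=\varphi(\infty)$ gives $\sum b_j\log|s_j|=0$. This proves (i).

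For a line bundle the coefficients are integers. Triviality on $E_+$ gives $\prod t_i^{k_i}\prod s_j^{b_j}=1$. In case (B) this forces $b_j=0$, which proves (ii).

The restriction of $\mathcal O(E_++2F)$ to $E_+$ has degree zero and corresponds to $s_1s_2s_3$. In case (B) it is thus unitary flat. It extends as such to a neighbourhood which retracts to $E_+$.

Now $H^1(E_+,\mathcal O(-nE_+))=0$ for $n\ge1$. By the theorem on formal functions and the exponential sequence, the germ of a line bundle along the exceptional curve $E_+$ is determined by its restriction to $E_+$. This proves (iii). ∎

The quartics $(x_0f_3:x_1f_3:x_2f_3:f_4)$ define a morphism $\nu:W\to\mathbb P^3$ which is birational onto its image. The fibre over $y_+=(0:0:0:1)$ is $E_+\cup F$. The curve $E_-$ is the fibre over another point $y_-$. Let $\mathfrak m$ denote the maximal ideal at the point under consideration.

**Lemma 2.** *There are holomorphic germs $\phi_1^\pm,\phi_2^\pm:(\mathbb P^3,y_\pm)\to(\mathbb C^2,0)$ with the following property. If $\psi_k^\pm\equiv\phi_k^\pm$ modulo $\mathfrak m^4$, then near $\nu^{-1}(y_\pm)$ the two components of $\psi_k^\pm\circ\nu$ generate the ideal of the divisor $N_k^\pm$, where*
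$$N_1^+=E_++F,\qquad N_2^+=2E_++3F,\qquad N_1^-=N_2^-=E_- .$$

*Proof.* The affine coordinates $\xi_i=x_if_3/f_4$ at $y_+$ generate the ideal of $E_++F$. Let $\phi_1^+$ consist of two linear forms in $\xi$ whose common zero in $\mathbb P^2$ is not on the cubic.

The points $s_j$ are not collinear, since $s_1s_2s_3\ne1$. Let $\phi_2^+$ consist of two quadratic forms in $\xi$ which span the pencil of conics through $s_1,s_2,s_3$ and a general fourth point.

Let $\phi_1^-=\phi_2^-$ be the projection from $y_+$ to $\mathbb P^2$, followed by local coordinates.

These germs generate the stated ideals. The ideal $\mathfrak m^4$ pulls back into the ideal of $4(E_++F)$, respectively $4E_-$. So the assertion follows from Nakayama's lemma. ∎

We note the intersection numbers
$$-N_1^+\cdot E_+=-N_2^+\cdot E_+=3,\qquad -N_k^-\cdot E_-=1,\qquad -N_1^+\cdot F_j=0,\qquad -N_2^+\cdot F_j=1. \tag{$*$}$$

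## 9. Complete intersections

We use the following case of the Lefschetz theorem of Goresky and MacPherson ([G-M, Part II, 1.1]).

*Let $V$ be a connected smooth quasi-projective variety of dimension $n\ge3$. Let $V\to\mathbb P^N$ be a morphism such that, for every $k$, the set of points with $k$-dimensional fibre has dimension at most $n-2k$. Then the preimage of a general linear subspace of codimension $n-2$ is a connected smooth surface, and its inclusion in $V$ induces an isomorphism of fundamental groups.*

The dimension condition holds for every product of generically finite morphisms from surfaces.

Let $f:T\to X$ be the projection. Choose local coordinates on $X$ at $p_\pm$, so that the germs $\phi_k^\pm$ take values in $(X,p_\pm)$.

**Proposition.** *There is a smooth projective surface $\Sigma$ with surjective morphisms $h:\Sigma\to W$ and $u_0:\Sigma\to X$, and with morphisms $u_1,u_2:\Sigma\to T$, such that the following holds. Put $Y_\pm=(\nu h)^{-1}(y_\pm)$.*

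*(i) The map $(u_0,u_1,u_2)$ induces an isomorphism $\pi_1(\Sigma)\cong\pi_1(X\times T\times T)$.*

*(ii) An irreducible curve is contracted by $u_0$ if and only if it lies in $Y_+\cup Y_-$.*

*(iii) There is an open and closed subset $Y'_\pm$ of $Y_\pm$ near which $fu_k=\psi_k^\pm\nu h$ for $k=1,2$, with germs $\psi_k^\pm$ as in Lemma 2 of sec. 8. The maps $u_1,u_2$ send $Y_\pm\setminus Y'_\pm$ to finite sets outside the support of $e$.*

*(iv) Let $D$ be an irreducible curve in $\nu^{-1}(y_\pm)$. For all $i,j$ there is an irreducible curve $G\subset Y'_\pm$ with $h(G)=D$, $u_1(G)\subset C^i_\pm$ and $u_2(G)\subset C^j_\pm$.*

*Proof.* We first construct a surface $S$ which has properties (iii) and (iv) and fundamental group $\pi_1(T\times T)$.

In $\mathbb P^3\times X\times X$ consider the two points $b_\pm=(y_\pm,p_\pm,p_\pm)$. Let $\mathcal J$ be the ideal sheaf which is trivial outside these points, and which at $b_\pm$ is the sum of $\mathfrak m^4$ and the ideal of the graph of $(\phi_1^\pm,\phi_2^\pm)$. Twist $\mathcal J$ by a line bundle so ample that the global sections generate it and embed the complement of $\{b_+,b_-\}$.

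Take four general sections. Their common zero set meets $\{y_\pm\}\times X\times X$ in $b_\pm$ and in finitely many other points. No $X$-coordinate of these other points is blown up in $\hat X$. By the implicit function theorem, near $b_\pm$ the zero set is the graph of a germ $(\psi_1^\pm,\psi_2^\pm)$ which agrees with $(\phi_1^\pm,\phi_2^\pm)$ modulo $\mathfrak m^4$.

Let $V\subset W\times T\times T$ be the complement of the fibres of $\nu\times f\times f$ over $b_\pm$. Let $S^\circ\subset V$ be the preimage of the zero set. The removed fibres have codimension $3$, and $W$ is simply connected. So the Lefschetz theorem gives $\pi_1(S^\circ)\cong\pi_1(T\times T)$.

Let $S$ be a smooth projective compactification of $S^\circ$ which maps to $W\times T\times T$. Since $\pi_1(S^\circ)\to\pi_1(S)$ is surjective, we have $\pi_1(S)\cong\pi_1(T\times T)$. Property (iii) holds on $S$, with $Y'_\pm$ the fibre over $b_\pm$. The description as a graph also shows that $S\to W$ is surjective.

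For (iv), let $w\in D$ and choose $w_n\to w$ outside $\nu^{-1}(y_\pm)$. The finite map $T\to\hat X$ is open, so it maps every neighbourhood of $C^i_\pm$ onto a neighbourhood of $C_\pm$. Hence $\psi_1^\pm\nu(w_n)$ and $\psi_2^\pm\nu(w_n)$ have preimages in $T$ which approach $C^i_\pm$ and $C^j_\pm$, respectively.

The resulting points of $S^\circ$ accumulate at a point of $S$ over $\{w\}\times C^i_\pm\times C^j_\pm$. So the preimage of $D\times C^i_\pm\times C^j_\pm$ in $S$ maps onto $D$, and it contains the required curve.

It remains to construct $u_0$. Let $S\to S_0$ be the birational part of the Stein factorization of $S\to\mathbb P^3$. Let $S\to S_1\to S_0$ be the partial contraction which contracts exactly the curves over $y_+$ and $y_-$. The normal surface $S_1$ is projective. Indeed, it is smooth along the exceptional curves of $S_1\to S_0$, and these support a relatively ample divisor.

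Choose squares of very ample line bundles on $S_1$ and on $X$. Let $\Sigma_1\subset S_1\times X$ be the zero set of two general sections of their exterior tensor product.

On either factor, vanishing along a given curve imposes at least three conditions on a section. Hence the pairs of sections with infinitely many common zeros have codimension at least $3$. Since the other factor has dimension $2$, the variety $\Sigma_1$ is finite over both $S_1$ and $X$.

Let $\Sigma\subset S\times X$ be the preimage of $\Sigma_1$, and let $u_0$ be the projection to $X$. By the Lefschetz theorem, $\Sigma$ is a connected smooth surface with fundamental group $\pi_1(S\times X)$. This gives (i). The finiteness of $\Sigma_1\to X$ gives (ii). Finally $\Sigma\to S$ is finite and surjective, so (iii) and (iv) pass from $S$ to $\Sigma$. ∎

## 10. Proof of the Degeneracy Theorem

Consider on $\Sigma$ the classes
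$$\alpha_0=u_0^*K_X,\qquad\theta=u_2^*e-u_1^*e .$$
Both are hyperbolic, by (H1) and the Proposition in sec. 3. The class $\alpha_0$ is nef and big, and its null curves are the curves in $Y_+\cup Y_-$.

By Lemma 2 of sec. 8, near $Y'_\pm$ the pull back of $C_\pm$ under $\Sigma\xrightarrow{u_k}T\to\hat X$ is $h^*N_k^\pm$. This has two consequences.

First, a curve $G\subset Y'_\pm$ is mapped to $C_\pm$ with degree $-N_k^\pm\cdot h_*G$.

Second, near $Y'_+$ the divisor $\theta$ equals $-h^*(E_++2F)$, and near the rest of $Y_+\cup Y_-$ it is zero.

Call an irreducible curve *special* if it lies in $Y'_+$ and is mapped by $h$ onto some $F_j$. By (iv) of sec. 9, there is a special curve over each $F_j$. By $(*)$, the class $\theta$ is positive on the special curves and has degree zero on all other curves in $Y_+\cup Y_-$.

By the Lemma in sec. 1, the hyperbolic class $\alpha=N\alpha_0+\theta$ is nef and big for large $N$. Thus $\Sigma$ is weakly Kähler hyperbolic. Moreover $\operatorname{Null}(\alpha)$ is the union of the non-special curves in $Y_+\cup Y_-$.

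**Lemma.** *The degeneracy set $Z_\Sigma$ equals $\operatorname{Null}(\alpha)$. In particular it contains $h^{-1}(E_+)$ and contains no special curve.*

*Proof.* Let $G\subset Y_+\cup Y_-$ be a non-special irreducible curve and let $\alpha'\in\mathcal W_\Sigma$. We have to show that $\alpha'\cdot G=0$. We identify $\pi_1(\Sigma)$ with $\pi_1(X\times T\times T)$. If $G$ is contracted by $u_1$ and $u_2$, then $\langle G\rangle=0$ and (H2) applies.

Otherwise $G$ lies in $Y'_\pm$ and maps onto $E_\pm$. By $(*)$, the maps $u_1$ and $u_2$ send it onto curves $C_\pm^i$ and $C_\pm^j$ with the same degree $d>0$. The Künneth formula for $C^i_\pm\times C^j_\pm$ gives
$$\langle G\rangle=d\,\bigl(\langle C^i_\pm\rangle_1+\langle C^j_\pm\rangle_2\bigr)$$
modulo classes of tori. Here the lower index denotes the factor of $T\times T$. These tori correspond to commuting pairs in $\pi_1(\Sigma)$, so they are represented by tori in $\Sigma$.

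By (iv) of sec. 9, there is a curve $G'\subset Y'_\mp$ over $E_\mp$ with the same indices $i,j$. It satisfies the same formula with the opposite lower signs and with some $d'>0$. By (ii) of the Proposition in sec. 3 and by (H2),
$$d'\,\alpha'\cdot G+d\,\alpha'\cdot G'=0 .$$
Since $\alpha'$ is nef, both terms vanish.

Finally, $h^{-1}(E_+)$ is the support of a divisor. Its components lie in $Y_+$ and are not special. ∎

*Proof of the Degeneracy Theorem.* Consider case (A), and suppose that $\overline\Sigma$ has a Kähler form. Its pull back $\beta$ to $\Sigma$ is a smooth semipositive form. It has positive degree on every curve outside $Z_\Sigma$, and $\beta=dd^c\varphi$ near $Z_\Sigma$.

By the Lemma, $\varphi$ is defined on the preimage of a neighbourhood of $E_+$. On that neighbourhood the current $h_*\beta$ equals $dd^c(h_*\varphi)$. By the $\partial\bar\partial$-lemma and elliptic regularity, its class $\gamma$ is exact near $E_+$. But $h^*F_j$ contains a special curve, so
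$$\gamma\cdot F_j=\beta\cdot h^*F_j>0$$
for all $j$. This contradicts Lemma 1 (i) of sec. 8.

Now consider case (B), and suppose that $\overline\Sigma$ is projective. Let $D$ be the pull back of a hyperplane section which avoids the finite image of $Z_\Sigma$. Then $h_*D$ is disjoint from $E_+$, and as before it has positive degree on every $F_j$. This contradicts Lemma 1 (ii) of sec. 8.

It remains to show that $\overline\Sigma$ is Kähler in case (B). The class $\alpha_0$ is exact near $Z_\Sigma$, since $u_0(Z_\Sigma)$ is finite. The map $h$ sends $Z_\Sigma\cap Y'_+$ into the union of $E_+$ and a finite set. So $\theta$ is exact near $Z_\Sigma$ by Lemma 1 (iii) of sec. 8, and hence so is $\alpha$.

Now Fujiki's criterion, in the form of [B-D-T, Theorem D], applies. We recall the argument. Since $Z_\Sigma$ is negative definite, it is the support of an effective divisor $D$ which has negative degree on each of its components. By the Lemma in sec. 1 and Nakai's criterion, $N'\alpha-D$ contains a Kähler form $\omega$ for large $N'$.

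The current $\omega+[D]$ represents $N'\alpha$, so it has a potential $\varphi$ near $Z_\Sigma$. This potential is smooth and strictly plurisubharmonic off $Z_\Sigma$, and it tends to $-\infty$ along $Z_\Sigma$.

Near each point of the image of $Z_\Sigma$, choose a smooth strictly plurisubharmonic function $\chi$ on $\overline\Sigma$. Replace $\varphi$ there by a regularized maximum of $\varphi$ and $\chi-c$, where $c$ is a large constant. This turns $\omega$ into a Kähler form on $\overline\Sigma$. ∎
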